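\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\allowdisplaybreaks[1]

\begin{document}

\title[Exact number of traveling waves for surface diffusion]{Exact number of traveling waves\\ for surface diffusion of curves\\ with constant contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling waves are classified for the surface diffusion of a plane curve whose endpoints slide on the $x$-axis with constant contact angles. Kagaya and Kohsaka bounded the number of such waves from below when both angles lie in $(0,\pi/2)$ and the profile is a graph. We determine the exact number for all angles in $(-\pi,\pi)$, among all simple profiles without extra full turns. The answer is given by a sequence of thresholds, which decays with asymptotic ratio $e^{-\pi/\sqrt3}$ and yields sharp criteria for existence, uniqueness and convexity.
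\end{abstract}

\maketitle

\section{Introduction}

Surface diffusion, a model which goes back to Mullins \cite{M}, moves a plane curve with the normal velocity $V=-\kappa_{ss}$. Here $\kappa$ is the curvature and $s$ is the arc length. We consider curves $\Gamma(t)$ running from an endpoint $P_-(t)$ to an endpoint $P_+(t)$, both on the $x$-axis, with $P_-(t)$ to the left of $P_+(t)$. The unit tangent is $(\cos\Theta,\sin\Theta)$, the unit normal is $(-\sin\Theta,\cos\Theta)$, and $\kappa=\Theta_s$. For given contact angles $\psi_\pm\in(-\pi,\pi)$, the free boundary problem is
\begin{equation}\label{SDB}
\left\{\begin{array}{ll}
V=-\kappa_{ss}&\mbox{on }\Gamma(t),\\
\Theta\equiv\mp\psi_\pm \pmod{2\pi}&\mbox{at }P_\pm(t),\\
\kappa_s=0&\mbox{at }P_\pm(t).
\end{array}\right.
\end{equation}
A traveling wave is a solution $\cW(t)=\cW(0)+ct\vec e_1$, where $\vec e_1=(1,0)$. We always count waves up to the translations and scalings $(\cW(0),c)\mapsto(\lambda\cW(0)+a\vec e_1,c/\lambda^3)$ with $a\in\mathbb R$, $\lambda>0$.

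Let us recall what is known. For the area preserving curvature flow with the same contact angle condition, the traveling wave is convex and stable; see \cite{SK,KK2,K}. Kagaya and Kohsaka \cite{KK} discovered that \eqref{SDB} behaves differently. For $0<\psi_+<\psi_-<\pi/2$ they constructed a wave represented by a graph, and at least $2j-1$ such waves when $\psi_+$ is below a constant depending on $j$ and $\psi_-$. They also found waves for small negative $\psi_+$, and conjectured in their final remark that this smallness is necessary. Their work leaves open any upper bound for the number of waves when $\psi_+\ne\psi_-$, the case of obtuse angles, and the existence of profiles which are not graphs. To our knowledge these questions have not been answered since.

In this paper we answer them in the following class of profiles:
\begin{itemize}
\item[(W)] $\cW(0)$ is a simple curve and $\int_{\cW(0)}\kappa\,ds=-(\psi_-+\psi_+)$.
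\end{itemize}
The total curvature is constant along \eqref{SDB}, and the second condition says that the curve makes no extra full turn. Every graph satisfies (W). By Hopf's Umlaufsatz, so does every simple profile in the upper half plane.

Reflections in the coordinate axes allow us to assume $\psi_-\ge|\psi_+|$. The case of equality is elementary (Section \ref{sec:profile}): the only waves are the stationary circular arc for $\psi_+=\psi_-\ne0$ and the segment for $\psi_\pm=0$. In the remaining case we denote by $N$ the number of interior points of the profile on the $x$-axis.

\begin{thm}\label{thm:main}
For every $\psi_-\in(0,\pi)$ there are constants $m_j=m_j(\psi_-)$ with
\[
\min\{\psi_-,\pi/2\}>m_0>m_1>m_2>\cdots>0
\]
such that the following hold for all $\psi_+\in(-\psi_-,\psi_-)$. Every traveling wave satisfying {\rm(W)} has $c>0$, and:
\begin{itemize}
\item[(i)] There is exactly one such wave with $N=0$ if $\psi_+\ge0$, and none if $\psi_+<0$. It is convex if and only if $\psi_+\ge m_0$.
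\item[(ii)] For $j\ge1$, the number of such waves with $N=j$ is exactly
\[
\begin{cases}
2&\mbox{if }\ 0<(-1)^j\psi_+<m_j,\\
1&\mbox{if }\ \psi_+=0\ \mbox{ or }\ (-1)^j\psi_+=m_j,\\
0&\mbox{otherwise}.
\end{cases}
\]
None of them is convex.
\item[(iii)] Each $m_j$ is smooth and strictly increasing in $\psi_-$. Moreover $m_1<\pi/2-1$, and $e^{\pi j/\sqrt3}m_j$ has a finite positive limit as $j\to\infty$.
\item[(iv)] If $\psi_-\le\pi/2+1$, the word ``simple'' can be deleted from {\rm(W)}. If $\psi_-\le\pi/2$, all the profiles are graphs.
\end{itemize}
\end{thm}

Summing over $N$ gives the total number.

\begin{cor}\label{cor:count}
Let $n$ be the number of traveling waves satisfying {\rm(W)}, where $|\psi_+|<\psi_-<\pi$. With $j=1,2,\dots$,
\[
n=\begin{cases}
1&\mbox{if }\ \psi_+>m_2,\\
2j&\mbox{if }\ \psi_+=m_{2j},\\
2j+1&\mbox{if }\ m_{2j+2}<\psi_+<m_{2j},\\
\infty&\mbox{if }\ \psi_+=0,\\
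2j&\mbox{if }\ m_{2j+1}<-\psi_+<m_{2j-1},\\
2j-1&\mbox{if }\ -\psi_+=m_{2j-1},\\
0&\mbox{if }\ -\psi_+>m_1.
\end{cases}
\]
In particular, $n=\frac{\sqrt3}{\pi}\log\frac1{|\psi_+|}+O(1)$ as $\psi_+\to0$.
\end{cor}

Thus for all $\psi_\pm\in(0,\pi)$ there is exactly one wave with a simple profile in the upper half plane. The last line of the table proves the conjecture of \cite{KK}, with the sharp constant.

We mention the earlier work on which the proof relies. The equation $\Theta'''=\sin\Theta$ for the tangent angle was used by Kanel, Novick-Cohen and Vilenkin \cite{KNV} for grain boundary grooves, and by Ogden and Warren \cite{OW} to construct a complete translating curve. The energy identity \eqref{H}, the shooting in the initial curvature and, for graphs, the order of the zero points in Lemma \ref{lem:zero} come from \cite{KK}. The positivity principle of Lemma \ref{lem:pos} is used in \cite{KK,OW}. Proving exact multiplicity by showing that all folds turn in the same direction is a classical strategy for second order equations; see \cite{KLO}. The main new point here is a convexity property of the energy along the shooting family, which is passed on from each zero of $\Theta$ to the next and fixes the direction of the folds.

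The plan is as follows. Section \ref{sec:profile} contains the profile equation, and Section \ref{sec:zero} the analysis of zero points and amplitudes. In Section \ref{sec:simple} we show that (W) is equivalent to $|\Theta|<\pi$. The convexity property is proved in Section \ref{sec:var}. In Section \ref{sec:shoot} we show that, for fixed $\psi_-$, all waves lie on a single curve. Section \ref{sec:main} completes the proof.

\section{Profile equation of traveling waves}\label{sec:profile}

The normal velocity of a traveling wave is $-c\sin\Theta$. Hence a profile of length $L$ with the total curvature in (W) satisfies
\[
\Theta'''=c\sin\Theta,\qquad \Theta(0)=\psi_-,\quad\Theta(L)=-\psi_+,\quad \Theta''(0)=\Theta''(L)=0,
\]
together with $\int_0^L\sin\Theta\,ds=0$. If $c=0$, then $\Theta$ is affine and the last condition forces $\psi_+=\psi_-$. This gives the arc and the segment. If $c\ne0$, the last condition is automatic. Reflection in the $y$-axis exchanges $\psi_\pm$ and changes the sign of $c$, and a scaling reduces $c>0$ to $c=1$. We therefore study
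\begin{equation}\label{BVP}
\theta'''=\sin\theta\ \mbox{ on }[0,L],\qquad\theta''(0)=\theta''(L)=0,
\end{equation}
where $L>0$ is free. By a \emph{solution} we mean a nonconstant solution of \eqref{BVP}. We write
\[
\kappa=\theta',\qquad y=\theta'',\qquad x(s)=\int_0^s\cos\theta .
\]
Since $y'=\sin\theta$, the profile is the curve $(x(s),y(s))$. If $\theta$ is a solution, so are $-\theta$, $\theta+2\pi$ and the \emph{mirror image} $\pi-\theta(L-s)$.

The energy $H$ satisfies
\begin{equation}\label{H}
H:=\kappa y+\cos\theta,\qquad H'=y^2.
\end{equation}
The mirror image has the energy $-H(L-s)$. As $y$ is analytic and not identically zero, $H$ increases strictly from $\cos\theta(0)$ to $\cos\theta(L)$. So, apart from the segment, a wave with $c>0$ has $|\psi_-|>|\psi_+|$, and a wave with $c<0$ has $|\psi_-|<|\psi_+|$. This settles the case $|\psi_-|=|\psi_+|$ and the sign of $c$ in Theorem \ref{thm:main}. We also obtain $\int_0^Ly^2\le2$ and, at points of $(0,L)$,
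\begin{equation}\label{cross}
-2<\kappa y<0\ \mbox{ if }\theta\in2\pi\mathbb Z,\qquad \kappa y>0\ \mbox{ if }\theta\in\pi+2\pi\mathbb Z .
\end{equation}
If $|\theta|<\pi$ on $(a,L]$, then
\begin{equation}\label{max}
\cos\theta(s)>\min\{\cos\theta(a),H(a)\}\quad\mbox{for }a<s\le L.
\end{equation}
Indeed, at a maximum point of $|\theta|$ in $(a,L]$ we have $\kappa y=0$, and hence $\cos\theta=H>H(a)$.

Where $\kappa\ne0$ we may use $\theta$ as the independent variable. Then
\begin{equation}\label{ang}
\Bigl(\frac{\kappa^2}2\Bigr)_\theta=y,\quad y_\theta=\frac{\sin\theta}\kappa,\quad
\Bigl(\frac{\kappa^3}3\Bigr)_\theta=H-\cos\theta,\quad H_\theta=\frac{(H-\cos\theta)^2}{\kappa^3}.
\end{equation}

We need two comparison principles. The first follows at once from Picard iteration.

\begin{lemma}\label{lem:pos}
Let $d'''=qd$ with a continuous $q\ge0$, and let $d,d',d''\ge0$ at a point. Then $d,d',d''$ are nondecreasing to the right of it. They are positive there if, in addition, $q>0$ there and $d\not\equiv0$.
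\end{lemma}

The lemma applies to $\theta$ itself while $|\theta|<\pi$. It applies to the difference $d$ of two solutions of $\theta'''=\sin\theta$ while $|d|<2\pi$ and their mean $\bar\theta$ lies in $[-\pi/2,\pi/2]$, because $d'''=2\cos\bar\theta\sin(d/2)$.

\begin{lemma}\label{lem:comp}
Suppose that two solutions of $\theta'''=\sin\theta$ have $\kappa_1,\kappa_2<0$ while $\theta$ runs from $\chi\in(0,\pi)$ to $0$. If $\kappa_1<\kappa_2$ and $y_1\le y_2$ at $\theta=\chi$, then $\kappa_1<\kappa_2$ and $y_1<y_2$ at every $\theta\in[0,\chi)$.
\end{lemma}

\begin{proof}
Let $\theta$ decrease. By \eqref{ang}, as long as $\kappa_1<\kappa_2$, the difference $y_2-y_1$ increases strictly, and hence so does $\kappa_1^2-\kappa_2^2$.
\end{proof}

\section{Zero points and amplitudes}\label{sec:zero}

We call a solution \emph{admissible} if $\theta(0)\in(0,\pi]$ and $|\theta|<\pi$ on $(0,L]$. By \eqref{max}, we then have $|\theta|<\theta(0)$ on $(0,L]$.

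\begin{lemma}\label{lem:zero}
Let $\theta$ be admissible. Then $\kappa(0)<0$, the zeros of $\theta,\kappa,y$ in $(0,L)$ are simple and distinct, and the signs of $(\theta,\kappa,y)$ run cyclically through
\[
(+,-,+),\ (-,-,+),\ (-,+,+),\ (-,+,-),\ (+,+,-),\ (+,-,-),
\]
beginning with the first. If $y$ has $N$ zeros in $(0,L)$, then $\theta$ has $N+1$ zeros $s_0<\dots<s_N$ there, and $(-1)^{N+1}\theta(L)\ge0$. If $\theta(L)=0$, then $\kappa(L)\ne0$.
\end{lemma}

\begin{proof}
Since $\theta<\theta(0)$ on $(0,L]$ and $\theta$ is nonconstant, we have $\kappa(0)<0$. So the first sign pattern is $(+,-,+)$. By Lemma \ref{lem:pos} and $y(L)=0$, there is no point of $(0,L)$ at which $\theta,\kappa,y$ are all $\ge0$ or all $\le0$. In particular no two of them vanish together. In each listed pattern one function moves away from zero, and the vanishing of a second is forbidden by what was just said. Only the third can vanish, and this gives the next pattern. Just before $L$ we have $yy'<0$, that is $\theta y<0$, which gives the count. The last claim is uniqueness for the initial value problem.
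\end{proof}

An interval $[a,b]\subset(0,L]$ is called a \emph{return} if $\theta(a)=\theta(b)=0$ and $0<|\theta|<\pi$ on $(a,b)$. The next lemma does not require admissibility.

\begin{lemma}\label{lem:amp}
Let $\theta$ be a solution, and let $\theta(a)=0$ with $0<a<L$.
\begin{itemize}
\item[(i)] If $\kappa$ has a first zero $\mu$ in $(a,L]$ and $|\theta|<\pi$ on $[a,\mu]$, then $|\theta(\mu)|<\pi/2$.
\item[(ii)] If $[a,b]$ is a return, then $|\theta|<1$ on $[a,b]$, $H(b)>\sin1$ and $(b-a)^3\ge24$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{cross} and symmetry we may assume $\kappa(a)=-k<0$ and $y(a)=Y>0$, where $kY<2$. Put $\phi=-\theta$, $\vartheta=\phi(\mu)$ and $y_1=y(\mu)\ge0$.

(i) On $[a,\mu]$ the function $y$ decreases, and $\kappa^2$ is a convex function of $\phi$ by \eqref{ang}. Hence $\kappa^2\le k^2(1-\phi/\vartheta)$, and
\begin{equation}\label{kY}
2>kY=ky_1+\int_0^\vartheta\frac{k\sin\phi}{|\kappa|}\,d\phi\ge ky_1+\vartheta J(\vartheta),\qquad
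J(\vartheta):=\int_0^1\frac{\sin\vartheta t}{\sqrt{1-t}}\,dt.
\end{equation}
The function $J$ is positive and concave on $(0,\pi]$, so $\vartheta J(\vartheta)$ is log-concave. Moreover $J(\vartheta)\ge\frac43\sin\vartheta$ and $J(\pi)>2/\pi$. Thus $\vartheta J(\vartheta)>2$ at $\pi/2$ and at $\pi$, and hence between them. This proves (i).

(ii) On $[a,b]$ the function $\kappa$ is strictly concave and $\kappa(b)\ge0$. So $\mu<b$, $y_1>0$ and $\kappa>0$ on $(\mu,b)$. On $[\mu,b]$, $\kappa^2$ is a concave function of $\phi$, whence $\kappa^2\le2y_1(\vartheta-\phi)$. Taylor's formula and $\sin\phi\ge(\phi/\vartheta)\sin\vartheta$ give
\[
0\le\frac{\kappa(b)^2}2=y_1\vartheta-\int_0^\vartheta\frac{\phi\sin\phi}{\kappa}\,d\phi
\le y_1\vartheta-\frac{16}{15}\,\frac{\vartheta^{3/2}\sin\vartheta}{\sqrt{2y_1}} .
\]
Since $y\ge y_1$ on $[a,\mu]$, we also have $k^2\ge2y_1\vartheta$. Therefore $ky_1\ge\frac{16}{15}\vartheta\sin\vartheta$, and \eqref{kY} yields $\vartheta\sin\vartheta<5/6<\sin1$. By (i), $\vartheta<1$.

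Next, \eqref{ang} gives $0\le\kappa(b)^3/3=\int_{-\vartheta}^0(H-\cos\theta)\,d\theta$. Hence $H(b)\ge\sin\vartheta/\vartheta>\sin1$.

Finally let $g(t)=\phi(b-t)$. Then $g(0)=0$, and $g'(0)=\kappa(b)>0$, $g''(0)=-y(b)\ge0$ by \eqref{cross} if $b<L$; the same holds if $b=L$. On $[0,b-a]$ we have $-g\le g'''\le0$. So $g\le g'(0)t+g''(0)t^2/2$, and consequently
\[
g(t)\ge g'(0)\Bigl(t-\frac{t^4}{24}\Bigr)+g''(0)\Bigl(\frac{t^2}2-\frac{t^5}{120}\Bigr).
\]
As $g(b-a)=0$, we get $(b-a)^3\ge24$.
\end{proof}

Lemma \ref{lem:amp} and \eqref{max} imply the following.

\begin{cor}\label{cor:dich}
An admissible solution is of one of two types:
\begin{itemize}
\item \emph{gentle:} $|\theta|<\pi/2$ on $[s_0,L]$;
\item \emph{steep:} $\theta(L)\le-\pi/2$, $N=0$, and $\kappa<0$ on $[0,L]$.
\end{itemize}
If $N\ge1$, then $|\theta|<1$ on $[s_0,L]$ and $|\theta|<\pi/2-1$ on $[s_1,L]$.
\end{cor}

\section{Simple profile curves}\label{sec:simple}

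This section is devoted to the following characterization.

\begin{prop}\label{prop:simple}
Let $\theta$ be a solution with $\theta(0)\in(0,\pi)$ and $|\theta(L)|<\pi$. Then $\theta$ is admissible if and only if its profile is simple and $x(L)>0$. If $\theta(0)\le\pi/2+1$, then $\theta$ is admissible.
\end{prop}

One implication follows from an argument of Tait--Kneser type.

\begin{lemma}\label{lem:simple}
The profile of an admissible solution is simple, and $x(L)>0$.
\end{lemma}

\begin{proof}
While $\kappa<0<y$, the radius $r=1/|\kappa|$ is a strictly decreasing function of $\theta$. In the gentle case this gives
\[
x(s_0)-x(s)=\int_0^{\theta(s)}r\cos\theta\,d\theta>0\quad\mbox{for }0\le s<s_0.
\]
Since $y$ increases on $[0,s_0]$ and $x$ increases on $[s_0,L]$, the claim follows. In the steep case let $0\le a<b\le L$. The chord from the point $a$ to the point $b$ has the component
\[
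\int_0^{\theta(a)-\theta(b)}r(\theta(b)+t)\sin t\,dt
\]
along the normal at $b$. This is positive, because $r$ decreases and $\theta(a)-\theta(b)<2\pi$. So the profile is simple. For $a=0$ and $b=L$ we obtain $-x(L)\sin\theta(L)>0$.
\end{proof}

For the converse we need two more lemmas.

\begin{lemma}\label{lem:escape}
If a solution has a return $[a,b]$, then $|\theta|<\pi$ on $[b,L]$.
\end{lemma}

\begin{proof}
Otherwise let $b'>b$ be the first point with $|\theta|=\pi$, say $\theta(b')=\pi$. Let $\mu'$ be the last zero of $\kappa$ before $b'$. It is not smaller than the zero $\mu$ of $\kappa$ in $(a,b)$. Hence $\cos\theta(\mu')\ge\cos\theta(\mu)$ and $|\theta(\mu')|<1$. On $(\mu',b')$ we have $\kappa>0$ and, by \eqref{ang},
\[
\kappa^3\le3\int_{-1}^\pi(1-\cos\theta)\,d\theta<10 .
\]
Since $H(b)>\sin 1>5/6$, the last formula of \eqref{ang} gives
\[
H(b')>\frac56+\frac1{10}\int_{\pi/2}^\pi\Bigl(\frac56-\cos\theta\Bigr)^2d\theta>\frac56+\frac16=1,
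\]
which is impossible.
\end{proof}

For an admissible solution, let $X_i$ be the value of $x$ at the $i$-th zero of $y$ in $(0,L]$. If $N\ge1$, then $0<X_1<X_2\le x(L)$ by Lemma \ref{lem:simple} and Corollary \ref{cor:dich}.

\begin{lemma}\label{lem:land}
Let $\theta$ and $\tilde\theta$ be admissible, with $\theta(0)+\tilde\theta(0)=\pi$, $\kappa(0)=\tilde\kappa(0)$ and $\tilde N\ge1$. Then $X_1<\tilde X_2$.
\end{lemma}

\begin{proof}
Put $\chi=\theta(0)$. If $\chi=\pi/2$, then $X_1=\tilde X_1$ and we are done.

\emph{Case $\chi<\pi/2$.} At the angle $\chi$ we have $\kappa<\tilde\kappa<0$ and $y<\tilde y$. By Lemma \ref{lem:comp}, the same holds at all angles in $[0,\chi]$. As $1/|\tilde\kappa|$ decreases with the angle,
\[
\tilde x(\tilde s_0)=\int_0^\chi\frac{\cos\theta}{|\tilde\kappa|}\,d\theta+\int_\chi^{\pi-\chi}\frac{\cos\theta}{|\tilde\kappa|}\,d\theta\ge x(s_0).
\]
Now measure the arc length from $s_0$ and $\tilde s_0$, respectively. Both solutions are gentle, so Lemma \ref{lem:pos} gives $\theta\le\tilde\theta$ and $y<\tilde y$. Thus $y$ vanishes first, and until then $-\pi/2<\theta\le\tilde\theta\le0$. Hence $X_1\le\tilde X_1<\tilde X_2$.

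\emph{Case $\chi>\pi/2$.} Let $\ell$ be the first positive zero of $y$, and let $\tilde\ell$ be the second positive zero of $\tilde y$. Put $d=\theta-\tilde\theta$ and $\bar\theta=(\theta+\tilde\theta)/2$. Then $d(0)>0$, $d'(0)=d''(0)=0$, and $\bar\theta<\pi/2$ for $s>0$. Moreover $\bar\theta>\tilde\theta>-1$ as long as $d>0$. By Lemma \ref{lem:pos}, we have $d,d'>0$ on $(0,\min\{\ell,\tilde\ell\}]$. If $\tilde s_1\le\ell$, then $\theta$ and $\kappa$ are both positive at $\tilde s_1$, contrary to Lemma \ref{lem:zero}. Hence $\ell<\tilde s_1<\tilde\ell$. Also $\tilde\theta(\ell)<\theta(\ell)\le0$, so $\ell>\tilde s_0$.

Consider $\Lambda=x\cos1-y\sin1$, for which $\Lambda'=\cos(\theta+1)$. On $(0,\ell]$,
\[
(\tilde\Lambda-\Lambda)'=2\sin(\bar\theta+1)\sin(d/2)>0 .
\]
On $[\ell,\tilde\ell]$ we have $0<\tilde\theta+1<\pi/2$ by Corollary \ref{cor:dich}, so $\tilde\Lambda$ increases there. Therefore $X_1\cos1=\Lambda(\ell)<\tilde\Lambda(\tilde\ell)=\tilde X_2\cos1$.
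\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Assume that $\theta$ is not admissible. Call a point with $\theta\in\pi\mathbb Z$ a \emph{crossing}, and $\theta/\pi$ its \emph{level}. Crossings are transversal by \eqref{cross}. Lemma \ref{lem:escape} and its mirror image say:
\begin{itemize}
\item[(a)] after two consecutive crossings of the same even level, no odd level is crossed;
\item[(b)] before two consecutive crossings of the same odd level, no even level is crossed.
\end{itemize}
Choose $\epsilon=\pm1$ such that $\epsilon\theta$ reaches $\pi$. Let $\nu\ge1$ be the highest level crossed by $\epsilon\theta$, and let $\sigma$ be its last crossing. The preceding crossing has the same level. As $|\theta(L)|<\pi$, (a) shows that $\nu$ is odd. Then (b) shows that $\nu=1$ and $0<\epsilon\theta<2\pi$ on $[0,\sigma]$. In particular $\epsilon=1$, and $\theta$ never reaches $-\pi$. The mirror image of $\theta$ has a return, so Lemma \ref{lem:amp}(ii) gives $\cos\theta(0)<-\sin1$. Thus $\theta(0)>\pi/2+1$, which proves the last assertion.

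At $\sigma$ we have $\kappa<0$ and $y<0$. Let $s_*$ be the next zero of $y$. Then $\kappa<0$ on $[\sigma,s_*]$. By \eqref{cross}, $\theta>0$ on $[\sigma,s_*)$, and also at $s_*$ if $s_*<L$. Set
\[
\theta^-(s)=\pi-\theta(s_*-s)\ \ (0\le s\le s_*),\qquad\theta^+(s)=\theta(s_*+s)\ \ (0\le s\le L-s_*).
\]
Then $\theta^-$ is admissible. It has at least two interior zeros, so $N^-\ge1$. Translate the point $s_*$ of the profile to the origin. The part before it, traversed backwards, is then the reflection in the $x$-axis of the profile of $\theta^-$.

If $s_*=L$, Lemma \ref{lem:simple} for $\theta^-$ shows that the endpoints are in the wrong order, that is, $x(L)<0$. So let $s_*<L$. Then $\theta^+$ is admissible, $\theta^+(0)+\theta^-(0)=\pi$ and $\kappa^+(0)=\kappa^-(0)$. Lemma \ref{lem:land} gives $X_1^+<X_2^-$. If $N^+=0$, the endpoints are again in the wrong order.

If $N^+\ge1$, we also have $X_1^-<X_2^+$. The profile contains arcs in the upper half plane from $0$ to $X_1^+$ and from $X_1^-$ to $X_2^-$. It contains arcs in the lower half plane from $0$ to $X_1^-$ and from $X_1^+$ to $X_2^+$. If $X_1^-\le X_1^+$, the endpoints of the two upper arcs interlace or coincide. Otherwise those of the two lower arcs interlace. In either case the profile is not simple. Together with Lemma \ref{lem:simple}, this completes the proof.
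\end{proof}

\section{Variation with respect to the initial curvature}\label{sec:var}

From now on we fix $\psi=\psi_-\in(0,\pi)$. Let $\theta(s;\alpha)$ solve
\begin{equation}\label{IVP}
\theta'''=\sin\theta,\qquad\theta(0)=\psi,\quad\theta'(0)=\alpha,\quad\theta''(0)=0 .
\end{equation}
We differentiate in $\alpha$ at a value for which $\theta(\cdot\,;\alpha)$ is admissible on $[0,L]$. This is done in two ways.

First, on an interval where $\kappa\ne0$, we regard $\kappa,y,H$ as functions of $(\theta,\alpha)$. A dot denotes $\partial_\alpha$ at fixed $\theta$, and a prime still denotes $d/ds=\kappa\partial_\theta$. Put
\begin{gather*}
\xi=\dot\kappa,\qquad\eta=\dot y,\qquad h=\dot H=y\xi+\kappa\eta,\\
\Delta=\xi\dot h-h\dot\xi=2\xi^2\eta+\kappa(\xi\dot\eta-\eta\dot\xi).
\end{gather*}
If $\xi>0$, then $\Delta>0$ means that $H$ is a strictly convex function of $\kappa$ along the family, at fixed $\theta$.

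\begin{lemma}\label{lem:id}
Where $\kappa\ne0$,
\begin{equation}\label{id}
\xi'=\eta-\frac y\kappa\xi,\quad\eta'=-\frac{\sin\theta}\kappa\xi,\quad
\Bigl(\frac h{\kappa^2}\Bigr)'=-\frac{3y^2\xi}{\kappa^3},\quad\Delta'=6\xi\eta\xi'.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $\kappa_\theta=y/\kappa$ and $y_\theta=\sin\theta/\kappa$ gives the first two formulas, and these imply the third. A second differentiation gives
\[
\dot\xi_\theta=\frac{\dot\eta}\kappa-\frac{2\xi\eta+y\dot\xi}{\kappa^2}+\frac{2y\xi^2}{\kappa^3},\qquad
\dot\eta_\theta=\sin\theta\Bigl(\frac{2\xi^2}{\kappa^3}-\frac{\dot\xi}{\kappa^2}\Bigr).
\]
Hence $(\kappa(\xi\dot\eta-\eta\dot\xi))_\theta=2\xi\eta\xi_\theta+2\xi^3\sin\theta/\kappa^2$. Adding the identity $(2\xi^2\eta)_\theta=4\xi\eta\xi_\theta-2\xi^3\sin\theta/\kappa^2$ proves the last formula.
\end{proof}

Secondly, the zeros $s_j$ depend smoothly on $\alpha$, and we put
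\[
v_j(t)=\partial_\alpha\bigl[\theta(s_j(\alpha)+t;\alpha)\bigr].
\]
Then $v=v_j$ solves $v'''=v\cos\theta$ with the initial values $(0,\xi(s_j),\eta(s_j))$. Wherever $\kappa\ne0$, the two variations are related by
\begin{equation}\label{rel}
\xi=v'-\frac y\kappa v,\qquad\eta=v''-\frac{\sin\theta}\kappa v .
\end{equation}

The next lemma is the key step of the paper.

\begin{lemma}\label{lem:key}
We have $\xi>0$ on $[0,s_0]$, and $\xi,\eta,\Delta>0$ at each of the points $s_0,\dots,s_N$.
\end{lemma}

\begin{proof}
At $s=0$ we have $(\xi,\eta,\Delta)=(1,0,0)$. On $(0,s_0)$ the coefficients $-y/\kappa$ and $-\sin\theta/\kappa$ in \eqref{id} are positive. So $\xi,\eta,\xi'>0$ there, and the claims on $[0,s_0]$ follow.

Assume the claim at $s_j$ with $j<N$, and move the origin of $s$ to $s_j(\alpha)$. Let $\ell=s_{j+1}-s_j$ and $v=v_j$, and let $w$ be the corresponding second derivative in $\alpha$. Thus $w'''=w\cos\theta-v^2\sin\theta$. Lemma \ref{lem:amp} gives $\cos\theta>1/2$ on $[0,\ell]$ and $\ell>8/3$. By Lemma \ref{lem:pos}, $v,v',v''>0$ on $(0,\ell]$. Hence $\xi,\eta>0$ at $\ell$ by \eqref{rel} and \eqref{cross}. It remains to estimate $\Delta(\ell)$.

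\emph{Step 1: at $\ell$ we have $4v'v''\ge v^2$ and $v''\ge v/2$.}
The first inequality follows from $(4v'v''-v^2)'=4(v'')^2+(4\cos\theta-2)vv'\ge0$. For the second, let
\[
p(\tau)=1-\frac{\tau^2}4+\frac{\tau^3}{12}-\frac{\tau^5}{480}+\frac{\tau^6}{4800}.
\]
On $[0,5/2]$,
\[
p'''=\frac12-\frac{\tau^2}8+\frac{\tau^3}{40}\ge\frac7{64},\qquad
\frac p2-p'''=\frac{\tau^3}{60}-\frac{\tau^5}{960}+\frac{\tau^6}{9600}\ge0 .
\]
So $p>0$ and $p'''\le p/2$ there. Moreover $p'(5/2)=85/3072>0$ and $p''(5/2)=527/1536>0$. The function
\[
p(\tau)v''(\ell-\tau)+p'(\tau)v'(\ell-\tau)+p''(\tau)v(\ell-\tau)
\]
has the derivative $(p'''-p\cos\theta)v\le0$, and it is positive at $\tau=5/2$. So its value $v''(\ell)-v(\ell)/2$ at $\tau=0$ is positive.

\emph{Step 2: continuation of $\Delta$ through the zero of $\kappa$.}
Put $W=\kappa v'-yv$. Then
\[
W'=\kappa v''-v\sin\theta,\qquad W''=yv''-v'\sin\theta,\qquad W'''=-W\cos\theta .
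\]
Hence $B=Ww''-W'w'+W''w$ satisfies $B'=-Wv^2\sin\theta$. For
\[
D=B+2(v')^2v''-v^2v'\cos\theta
\]
we find $D(0)=\Delta(0)$ and
\[
D'=4v'(v'')^2-v^2v''\cos\theta+v^3y\sin\theta .
\]
Since $v\cos\theta=v'''$, integration by parts gives
\[
\int_0^\ell v^2v''\cos\theta=\frac12(v(v'')^2)(\ell)-\frac12\int_0^\ell v'(v'')^2\le\frac12(v(v'')^2)(\ell).
\]
Let $\gamma$ be the zero of $y$ in $(0,\ell)$. By Lemma \ref{lem:zero}, $y^2$ decreases on $[0,\gamma]$, and $y\sin\theta\ge0$ on $[\gamma,\ell]$. We apply Chebyshev's integral inequality on $[0,\ell]$ to the nonincreasing function $y^2\mathbf 1_{[0,\gamma]}$ and the increasing function $v^2v'$. With $\int y^2\le2$, this gives
\[
\int_0^\ell v^3y\sin\theta\ge\int_0^\gamma v^3yy'=-\frac32\int_0^\gamma y^2v^2v'\ge-\frac32\cdot\frac2\ell\cdot\frac{v(\ell)^3}3 .
\]
Therefore, at $\ell$,
\begin{equation}\label{D}
D\ge\Delta(0)-\frac12v(v'')^2-\frac{v^3}\ell .
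\end{equation}

\emph{Step 3: comparison of $D$ and $\Delta$ at $\ell$.}
All functions are now evaluated at $\ell$. Put $\rho=-y/\kappa>0$, so that $\xi=v'+\rho v$ and $\eta=v''$. We differentiate $(\theta,\kappa,y)(\ell(\alpha);\alpha)$ twice and use $\theta(\ell)=0$. This gives $\dot\ell=-v/\kappa$ and
\[
0=w+2\dot\ell v'+\dot\ell^2y+\ddot\ell\kappa,\qquad
\dot\xi=w'+2\dot\ell v''+\ddot\ell y,\qquad
\dot\eta=w''+2\dot\ell v+\dot\ell^2\kappa .
\]
Multiply these by $W''=y\eta$, $-W'=-\kappa\eta$ and $W=\kappa\xi$, respectively, and add. We obtain
\[
\kappa(\xi\dot\eta-\eta\dot\xi)=B+2\rho vv'v''+2v(v'')^2-\xi v^2+\rho^2v^2v'',
\]
that is,
\[
\Delta=D+2v(v'')^2+\rho v(6v'v''-v^2)+3\rho^2v^2v''.
\]
By Step 1, \eqref{D} and $\ell>8/3$,
\[
\Delta(\ell)\ge\Delta(0)+\frac32v(v'')^2-\frac{v^3}\ell\ge\Delta(0)+\Bigl(\frac38-\frac1\ell\Bigr)v^3>0. \qedhere
\]
\end{proof}

We write $T=L-s_0$, $F=\theta(L)$ and $K=\kappa(L)$.

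\begin{lemma}\label{lem:v}
We have $v_j,v_j'>0$ on $(0,L-s_j]$ for $0\le j\le N$. In the gentle case also $v_j''>0$ there. In the steep case $T^3<15/2$.
\end{lemma}

\begin{proof}
The gentle case follows from Lemmas \ref{lem:key} and \ref{lem:pos}. In the steep case put $\beta=-\cos F\in[0,1)$ and $v=v_0$. The function $|\theta(s_0+t)|$ is concave, and so is the sine on $[0,\pi]$. Hence $|\sin\theta|\ge(t/T)|\sin F|$ and $y\ge|\sin F|\,(T^2-t^2)/(2T)$. By \eqref{H},
\[
\frac2{15}(1-\beta^2)T^3\le\int_{s_0}^Ly^2<1-\beta .
\]
Thus $T^3<15/2$ and $\beta T^3<15/4$.

Suppose that $v'$ has a first zero $t_*\le T$. As $v''(0)>0$, the maximum $M>0$ of $v'$ on $[0,t_*]$ is attained at an interior point $t_0$. On $[0,t_*]$ we have $0\le v\le Mt$ and $v'''\ge-\beta Mt$. So
\[
0=v'(t_*)\ge M-\beta M\int_{t_0}^{t_*}(t_*-t)t\,dt\ge M(1-\beta T^3/6)>0,
\]
a contradiction.
\end{proof}

If $F\ne0$, then $y'(L)\ne0$. So the equation $y(L;\alpha)=0$ locally defines $L$, $F$ and $K$ as smooth functions of $\alpha$.

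\begin{prop}\label{prop:fold}
Let $F\ne0$. Then:
\begin{itemize}
\item[(i)] $K_\alpha>0$;
\item[(ii)] $F_\alpha>0$ if $N=0$;
\item[(iii)] $FF_{\alpha\alpha}<0$ if $F_\alpha=0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $v=v_N$, evaluated at the endpoint. Differentiating $y(L;\alpha)=0$, we get
\begin{equation}\label{Fa}
K_\alpha=v',\qquad F_\alpha=v-\frac{Kv''}{\sin F}.
\end{equation}
So (i) follows from Lemma \ref{lem:v}. If $K\ne0$, then \eqref{rel} shows that $F_\alpha=-K\eta(L)/\sin F=-h(L)/\sin F$.

(ii) Here $F<0$. If $K\ge0$, the solution is gentle and \eqref{Fa} gives $F_\alpha>0$. If $K<0$, then $\kappa<0$ on $[0,L]$. Moreover $\xi>0$ there by Lemma \ref{lem:key}, Lemma \ref{lem:v} and \eqref{rel}. As $h(0)=0$, \eqref{id} gives $h(L)>0$, and so $F_\alpha>0$.

(iii) By (ii) we have $N\ge1$, so the solution is gentle. Then \eqref{Fa} gives $KF>0$, and $\eta(L)=0$. By Lemma \ref{lem:zero}, $\kappa\theta>0$ and $\kappa y\le0$ on $(s_N,L]$. On this interval $\xi>0$ by \eqref{rel}, and hence $\eta'<0$ by \eqref{id}. Thus $\eta\ge0$, $\xi'\ge0$ and $\Delta'\ge0$ there. Lemma \ref{lem:key} now yields $\Delta(L)>0$. Finally, regard $y$ as a function of $(\theta,\alpha)$ and differentiate $y(F(\alpha),\alpha)=0$ twice. Since $F_\alpha=\eta(L)=0$, we obtain
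\[
F_{\alpha\alpha}\sin F=-K\dot\eta(L)=-\Delta(L)/\xi(L)<0 . \qedhere
\]
\end{proof}

\section{The shooting curve}\label{sec:shoot}

Let $\cS$ be the set of $(\alpha,L)\in\mathbb R\times(0,\infty)$ such that the solution of \eqref{IVP} is an admissible solution of \eqref{BVP} on $[0,L]$.

\begin{prop}\label{prop:curve}
The set $\cS$ is a smooth curve diffeomorphic to $\mathbb R$. At one end $L\to0$, $\alpha\to-\infty$ and $F\to-\psi$. At the other end $T\to\infty$. On the gentle part, $T$ is an injective local coordinate, and
\begin{equation}\label{FT}
\frac{dF}{dT}=K-\frac{v_0(T)}{v_0''(T)}\sin F .
\end{equation}
\end{prop}

\begin{proof}
Locally $\cS$ is the zero set of $y(s_0(\alpha)+T;\alpha)$. The derivatives of this function in $T$ and $\alpha$ are $\sin F$ and $v_0''(T)$. So $\alpha$ is a local coordinate where $F\ne0$, and $T$ is one at gentle points, where \eqref{FT} holds. These two cases cover $\cS$.

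Take two gentle points with $\alpha_1<\alpha_2$. By Lemmas \ref{lem:comp} and \ref{lem:pos}, $y_1<y_2$ at equal distances from the first zeros of the two solutions. Hence $T_1\ne T_2$.

No component of $\cS$ is compact. Indeed, if a compact component contained a steep point, then $F$ would attain its minimum on it at a steep point, contrary to Proposition \ref{prop:fold}(ii). Otherwise $T$ would be a local coordinate at its own maximum.

Taylor's formula and $|\theta|\le\psi$ give $|\alpha|\le2\pi/L+L^2/6$. The bound $|\theta|\le\psi$ is also preserved under limits. So $L:\cS\to(0,\infty)$ is proper, and along each end of $\cS$ either $L\to0$ or $L\to\infty$.

Along an end with $L\to0$ we have $\alpha\to-\infty$, since $\psi\le|\alpha|s_0$. Then $\kappa=\alpha+O(L^2)<0$, so $N=0$ and $L$ is determined by $\alpha$. Hence there is at most one such end. On it $\cos F-\cos\psi=\int y^2\to0$ and $F<0$, so $F\to-\psi$.

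Next we show that $s_0$ is bounded on $\cS$. By Lemma \ref{lem:comp}, $s_0=\int_0^\psi d\theta/|\kappa|$ increases with $\alpha$. So it suffices to consider bounded $\alpha$. On $[s_0/2,s_0]$ we have $\theta\le\psi/2$ by convexity, and therefore $y\ge(\cos(\psi/2)-\cos\psi)/|\alpha|$ by \eqref{ang}. Now $\int y^2\le2$ bounds $s_0$. Consequently $T\to\infty$ along an end with $L\to\infty$. By Lemma \ref{lem:v} this end is eventually gentle, and the injectivity of $T$ allows at most one such end.

Finally, $\cS$ is not empty. As $\alpha\to-\infty$, locally uniformly in $t$,
\[
\theta(t/|\alpha|)\to\psi-t,\qquad|\alpha|\,y(t/|\alpha|)\to\cos(\psi-t)-\cos\psi,
\]
and the last function changes sign at $t=2\psi$. Each component has two ends, so there is exactly one component.
\end{proof}

\begin{lemma}\label{lem:asym}
Let $\lambda=e^{2\pi i/3}$. There is $A\in\mathbb C\setminus\{0\}$ such that, as $T\to\infty$,
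\[
F=\operatorname{Re}(Ae^{\lambda T})+o(e^{-T/2}),\qquad\frac{dF}{dT}=\operatorname{Re}(A\lambda e^{\lambda T})+o(e^{-T/2}).
\]
\end{lemma}

\begin{proof}
We measure the arc length $t$ from $s_0$, and denote the solution by $\theta_T$. As $T\to\infty$, both $\alpha$ and $s_0$ are bounded. Any subsequential limit $\theta_\infty$ satisfies $|\theta_\infty|\le\pi/2$ for all $t\ge0$. At $t=0$ it has $y_\infty>0$, and hence $\kappa_\infty<0$ by Lemma \ref{lem:pos}. Two different limits would have an unbounded difference, by Lemmas \ref{lem:comp} and \ref{lem:pos}. So the limit is unique.

All derivatives of $\theta_\infty$ are bounded, and $\int_0^\infty y_\infty^2\le2$. It follows that $(\theta_\infty,\kappa_\infty,y_\infty)\to0$ as $t\to\infty$. The origin is a hyperbolic equilibrium with the eigenvalues $1,\lambda,\bar\lambda$, and the nonlinear term is cubic. A nonzero solution converging to it is therefore asymptotic to a nonzero decaying solution of the linearized equation \cite[Chapter 13, Section 4]{CL}. That is, for some $A_0\ne0$,
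\begin{equation}\label{stable}
\theta_\infty^{(k)}(t)=\operatorname{Re}(A_0\lambda^ke^{\lambda t})+o(e^{-t/2})\qquad(k=0,1,2).
\end{equation}

Given a small $\varepsilon>0$, choose $t_1$ with $|\theta_\infty(t_1)|<\varepsilon$ and $H_\infty(t_1)>\cos\varepsilon$. By \eqref{max}, $|\theta_T|<\varepsilon$ on $[t_1,T]$ for all large $T$. Let $d$ be either $\theta_T-\theta_\infty$ (if it is nonzero) or $v_0$. Then $d'''=qd$ with $q\ge0$, and $q(T+\cdot)\to1$ locally uniformly on $(-\infty,0]$. By Lemmas \ref{lem:comp}, \ref{lem:key} and \ref{lem:pos}, the functions $d,d',d''$ have one sign and their moduli are nondecreasing. So every subsequential limit of $d(T+\cdot)/(d+d'+d'')(T)$ is a nonzero bounded solution of $u'''=u$ on $(-\infty,0]$, that is, a multiple of $e^t$. Hence $d/d''\to1$ and $d'/d''\to1$ at $T$.

For $d=\theta_T-\theta_\infty$ we have $d''(T)=-y_\infty(T)$. Thus, up to errors $o(e^{-T/2})$,
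\[
F=(\theta_\infty-y_\infty)(T),\qquad K=(\kappa_\infty-y_\infty)(T),\qquad\frac{dF}{dT}=(\kappa_\infty-\theta_\infty)(T),
\]
where the last formula uses \eqref{FT}. By \eqref{stable}, the claim holds with $A=(1-\lambda^2)A_0$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

By Section \ref{sec:profile} and Proposition \ref{prop:simple}, the waves satisfying (W) with $|\psi_+|<\psi_-=\psi$ correspond bijectively to the points of $\cS$ with $F=-\psi_+$. Theorem \ref{thm:main}(iv) follows from Proposition \ref{prop:simple} and the bound $|\theta|<\psi$ on $(0,L]$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
We traverse $\cS$ starting from the end $L\to0$. Recall that $N+1$ is the number of zeros of $\theta$ in $(0,L)$, and that all zeros of $\theta$ in $(0,L]$ are simple. So $N$ is locally constant where $F\ne0$. A point with $F=0$ is gentle, and $dF/dT=K\ne0$ there. Hence a new zero of $\theta$ enters $(0,L)$ immediately after $T$ passes such a point, and $N$ increases by one. By Lemma \ref{lem:asym}, there are infinitely many such points.

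Up to the first zero of $F$ we have $N=0$. On this arc $\alpha$ increases from $-\infty$, and $F$ increases strictly from $-\psi$ to $0$ by Proposition \ref{prop:fold}(ii). At the zero of $F$ we have $K>0$, so $T$ is increasing there. Afterwards $N\ge1$, all points are gentle, and $T$ continues to increase. Thus $\cS$ consists of consecutive arcs $\cS_j=\{N=j\}$, $j\ge0$. Each of them ends with a zero of $F$, which it includes.

On $\cS_0$ the angle $\psi_+=-F$ takes every value in $[0,\psi)$ exactly once. By Proposition \ref{prop:fold}(i), $K$ increases strictly along $\cS_0$, from $-\infty$ to a positive value. Let $m_0$ be the value of $-F$ where $K=0$. Then $0<m_0<\min\{\psi,\pi/2\}$ by Lemma \ref{lem:amp}(i). Since $\kappa'=y>0$, the profile is convex exactly when $K\le0$, that is, when $\psi_+\ge m_0$. This proves (i).

Let $j\ge1$. In the interior of $\cS_j$ we have $(-1)^j\psi_+=|F|>0$ by Lemma \ref{lem:zero}, and $\alpha$ is a coordinate. The function $|F|$ tends to zero at both ends of $\cS_j$. By Proposition \ref{prop:fold}(iii), each of its critical points is a strict local maximum. So there is exactly one critical point, and we let $m_j$ be the critical value. Every value in $(0,m_j)$ is then taken exactly twice on $\cS_j$, and the values $0$ and $m_j$ exactly once. The curvature changes sign by Lemma \ref{lem:zero}. This proves (ii).

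It remains to order the thresholds. Take the solution with $|F|=m_j$ and restrict it to the interval ending at the last interior zero of $y$. This gives a point of $\cS_{j-1}$, at which $|F|>m_j$ because $H$ is strictly increasing. If $j=1$, this point has $K>0$ by Lemma \ref{lem:zero}. Hence $m_{j-1}>m_j$ for all $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Corollary \ref{cor:dich} gives $m_1<\pi/2-1$. By Lemma \ref{lem:asym}, for large $T$ the function $F$ has exactly one zero near each zero of $\operatorname{Re}(Ae^{\lambda T})$, and no others. Moreover, the maxima of $|F|$ between these zeros are asymptotic to those of $|\operatorname{Re}(Ae^{\lambda T})|$. The latter form a geometric sequence with the ratio $e^{-\pi/\sqrt3}$. So $e^{\pi j/\sqrt3}m_j$ has a finite positive limit.

Now let $\psi$ vary. The threshold $m_0$ is defined by $K=0$, and $m_j$ for $j\ge1$ by $F_\alpha=0$. By Proposition \ref{prop:fold}, the implicit function theorem applies to both equations, so each $m_j$ is smooth. The vector field $(\kappa,y,\sin\theta)$ is divergence free. Hence the transition map $(\psi,\alpha)\mapsto(F,K)$ of the plane $y=0$ preserves the flux form $\sin\theta\,d\theta\wedge d\kappa$:
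\[
(F_\psi K_\alpha-F_\alpha K_\psi)\sin F=\sin\psi .
\]
Along each of the curves $K=0$ and $F_\alpha=0$, this gives
\[
\frac{dF}{d\psi}=\frac{\sin\psi}{K_\alpha\sin F},
\]
which has the sign of $F$. Thus $dm_j/d\psi>0$.
\end{proof}

Corollary \ref{cor:count} follows by adding the numbers in (i) and (ii) and using (iii).

\begin{rem}
Let $\psi_-\le\pi/2$. Lemma \ref{lem:pos} then applies to $\partial_\alpha\theta$ on the whole of $[0,L]$. So $L$ is a local coordinate everywhere on $\cS$, and it increases along $\cS$. After scaling to unit length the speed is $c=L^3$. Hence the waves with given contact angles have distinct speeds, and those with larger $N$ are faster. This agrees with the order of the speeds found in \cite{KK}.
\end{rem}

\begin{rem}
We have not classified the profiles with extra full turns, such as multiply covered arcs, nor the self-intersecting profiles when $\psi_->\pi/2+1$. The stability of the waves is also not addressed here.
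\end{rem}

\end{document}
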